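\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}

\title[Products of positive elements]{An elementary proof of Robert's theorem on limits of products of positive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Robert's characterization of the unital C*-algebras in which products of positive elements are dense. The main tools are Trotter's formula and Gaussian elimination in $2\times 2$ matrices.
\end{abstract}

\maketitle

For a unital C*-algebra $A$, write $P(A)$ for the set of finite products of positive elements. Following Quinn's work on AF algebras \cite{quinn}, Murphy and Phillips \cite{mur-phil} studied the algebras in which $P(A)$ is dense, and found several obstructions to this property. Robert \cite[Theorem 1]{robert} identified these algebras completely. The purpose of this note is to give a simpler proof of his result.

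\begin{theorem}[Robert]\label{main}
For a unital C*-algebra $A$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[(i)]
\item $\overline{P(A)}=A$.
\item $A$ has stable rank one and no nonzero finite dimensional representations, $K_1(A)=0$, and the range of $\rho_A\colon K_0(A)\to\Aff(T(A))$ is dense.
\end{enumerate}
\end{theorem}

Here stable rank one means density of the invertible elements. We write $T(A)$ for the space of tracial states, and $\Aff(T(A))$ for the continuous real affine functions on it, with the supremum norm (the zero space if $T(A)$ is empty). If $\tr\colon M_n(A)\to A$ is the sum of the diagonal entries, then
\[
\rho_A([p]-[q])(\tau)=\tau(\tr p-\tr q).
\]

The implication (i)$\Rightarrow$(ii) is essentially due to Murphy and Phillips, and we reproduce their arguments. It needs Bott periodicity, and nothing else in this note does. Robert's proof of (ii)$\Rightarrow$(i) combines a structure theorem for closed normal subgroups, which rests on the theory of Lie ideals \cite{normal}; the de la Harpe--Skandalis determinant \cite{dlHS}; Thomsen's computation of $U_0(A)$ modulo its closed commutator subgroup \cite{thomsen}; and Rieffel's stability theorems for $\pi_0$ and $\pi_1$ of the unitary group \cite{rieffel1,rieffel2}. Our proof of this implication uses none of them.

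The idea is that the hypotheses on $K_0$ and on $K_1$ both say something about products of exponentials in $M_n(A)$. A single statement, which we prove first, carries this information back to $A$.

\begin{theorem}\label{descent}
Let $A$ be a unital C*-algebra of stable rank one, and let $v\in A$ be invertible. If $\diag(v,1_{n-1})\in\overline{P(M_n(A))}$ for some $n$, then $v\in\overline{P(A)}$.
\end{theorem}

Gong, Lin, and Xue \cite{GLX} deduced the analogous statement for closed commutator subgroups from the theorems of Thomsen and Rieffel. Our argument is instead modelled on the Dieudonn\'e determinant \cite{dieudonne} and its versions for rings of stable rank one, where the elements $(1+xy)(1+yx)^{-1}$ play the same role as below (see \cite{menal-moncasi,vaserstein}). The use of additive commutators in this problem goes back to \cite{mur-phil}, and Lemma \ref{exp}(ii) is a standard application of Trotter's formula (compare \cite[Section 3]{thomsen} and \cite[Section 2]{normal}). The limit argument for \eqref{swap} is familiar from Murphy's work on the exponential spectrum \cite{murphy}. What we contribute is the direct proofs of Lemmas \ref{exp}(i) and \ref{abelian}, and the route through Theorem \ref{descent}.

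\section{Proofs of Theorems \ref{main} and \ref{descent}}

Let $G$ be the invertible group of $A$. Its identity component $G_0$ consists of the finite products of exponentials. Let $A_{sa}$ be the set of selfadjoint elements, and $[A,A]$ the space of finite sums of commutators $xy-yx$.

Put $N=\overline{P(A)}\cap G$. The products of invertible positive elements form a subgroup of $G_0$ which is dense in $P(A)$. Hence $N$ is a closed subgroup of $G$ contained in $G_0$. It is normal, because $gag^{-1}=(gag^*)(gg^*)^{-1}$. We write $v\equiv w$ when $v,w\in G$ have the same image in $G/N$. Such congruences pass to limits in $G$. In particular, for each $g\in G$,
\[
C(g)=\{v\in G: vg\equiv gv\}
\]
is a closed subgroup of $G$.

\begin{lemma}\label{exp}
Let $A$ be any unital C*-algebra.
\begin{enumerate}[(i)]
\item $G_0/N$ is central in $G/N$.
\item The map $x\mapsto e^xN$ is a continuous homomorphism from $(A,+)$ to $G/N$. Its kernel $K$ contains $A_{sa}$ and $[A,A]$.
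\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $g\in G$. By Trotter's formula $e^{x+y}=\lim_n(e^{x/n}e^{y/n})^n$, the set
\[
V=\{x\in A: e^{\lambda x}\in C(g)\text{ for all }\lambda\in\mathbb C\}
\]
is a linear subspace. If $a$ is positive and invertible, then $e^{\lambda ag}$ commutes with $ag$, and $ag\equiv g$. So $ag\in V$. These elements $ag$ span $A$. Thus $V=A$, and $G_0\subseteq C(g)$.

(ii) By (i), $(e^{x/n}e^{y/n})^n\equiv e^xe^y$, and Trotter's formula gives $e^{x+y}\equiv e^xe^y$. Clearly $A_{sa}\subseteq K$. For $g\in G$ and $y\in A$ we have $e^{gy}=ge^{yg}g^{-1}\equiv e^{yg}$, so $gy-yg\in K$. Every element of $A$ is a sum of two invertibles, so $[A,A]\subseteq K$.
\end{proof}

When $A$ has stable rank one, we can perturb as follows:
\begin{equation}\label{generic}
\text{for each $a\in A$, the set $\{z\in G: 1+az\in G\}$ is dense in $A$.}
\end{equation}
Indeed, $1+az=(z^{-1}+a)z$, so this set is the image under inversion of $G\cap(G-a)$, an intersection of two dense open sets.

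\begin{lemma}\label{abelian}
If $A$ has stable rank one, then $G/N$ is abelian.
\end{lemma}

\begin{proof}
Recall that $1+az$ is invertible if and only if $1+za$ is. In that case,
\begin{equation}\label{swap}
1+az\equiv 1+za\qquad\text{whenever }a\in\overline{G_0}.
\end{equation}
For $a\in G_0$ the two sides are conjugate by $a$, so this follows from Lemma \ref{exp}(i). The general case follows by taking limits.

By polar decomposition, it is enough to show that $C(u)=G$ for every unitary $u$. Put $a=(1+u)/2$ and $b=(1-u)/2$. Then $a$ and $u^*a=a^*$ lie in $\overline{G_0}$, since $(1+ru)/2\in G_0$ for $-1<r<1$. If $1+az$ is invertible, two applications of \eqref{swap} give
\[
u^*(1+az)u=1+(u^*a)(zu)\equiv 1+(zu)(u^*a)=1+za\equiv 1+az.
\]
So $C(u)$ contains every invertible element of $1+aA$. The same holds for $1+bA$, as $b$ and $u^*b=-b^*$ also lie in $\overline{G_0}$. Since $a+b=1$, whenever $1+z$ and $1+az$ are invertible we have
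\[
1+z=\bigl(1+bz(1+az)^{-1}\bigr)(1+az)\in C(u).
\]
By \eqref{generic}, such elements $1+z$ are dense in $G$. Hence $C(u)=G$.
\end{proof}

Write $L(y)=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ and $R(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. For invertible $a$, Gaussian elimination gives
\begin{equation}\label{gauss}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
=L(ca^{-1})\begin{pmatrix}a&0\\0&s\end{pmatrix}R(a^{-1}b),
\qquad s=d-ca^{-1}b.
\end{equation}
If $G$ is dense in $A$, we can make $a$ and $s$ invertible by perturbing first $a$ and then $d$. So stable rank one passes from $A$ to $M_2(A)$. In the same way, if $G_0$ is dense in $A$, then the identity component of the invertible group of $M_2(A)$ is dense in $M_2(A)$.

\begin{proof}[Proof of Theorem \ref{descent}]
We may enlarge $n$ to a power of $2$. Since stable rank one passes to $2\times2$ matrices, induction reduces us to the case $n=2$. Define
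\[
S=\{L(y)\diag(a,s)R(x): x,y\in A,\ a,s\in G,\ as\in N\}.
\]
We claim that $P(M_2(A))\subseteq\overline S$. If the matrix in \eqref{gauss} is positive and invertible, then its two outer factors are adjoint to each other, so $a$ and $s$ are positive and invertible. Thus $\overline S$ contains all positive matrices, and it remains to see that $S\cdot S\subseteq\overline S$.

By Lemma \ref{abelian}, the matrices $\diag(a,s)$ occurring in the definition of $S$ form a group. They normalize the groups $L(A)$ and $R(A)$. Hence it suffices to check that $R(x)L(y)\in\overline S$ for all $x,y\in A$. By \eqref{generic}, we may assume that $y$ and $1+xy$ are invertible. Applying \eqref{gauss} to
\[
R(x)L(y)=\begin{pmatrix}1+xy&x\\y&1\end{pmatrix}
\]
gives $a=1+xy$ and
\[
s=1-y(1+xy)^{-1}x=(1+yx)^{-1}=ya^{-1}y^{-1}.
\]
So $as\in N$ by Lemma \ref{abelian}, and the claim is proved.

Now $\diag(v,1)$ is the limit of matrices $L(y_k)\diag(a_k,s_k)R(x_k)$ with $a_ks_k\in N$. The formulas for $a$ and $s$ in \eqref{gauss} show that $a_k\to v$ and $s_k\to1$. Therefore $v=\lim_k a_ks_k\in N$.
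\end{proof}

For Theorem \ref{main} we need two standard facts about traces, from \cite{cuntz-pedersen} and \cite[Proposition 2]{dlHS} respectively. We recall their proofs.

\begin{lemma}\label{traces}
Let $A$ be a unital C*-algebra and $\varepsilon>0$.
\begin{enumerate}[(i)]
\item If $h\in A_{sa}$ and $|\tau(h)|\le\varepsilon$ for all $\tau\in T(A)$, then $\dist(h,[A,A])\le\varepsilon$.
\item If $e^{x_1}\cdots e^{x_m}=1$ in $A$, then there is $\xi\in K_0(A)$ such that
\[
\tau(x_1+\dots+x_m)=2\pi i\,\rho_A(\xi)(\tau)\quad\text{for all }\tau\in T(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Hahn--Banach, $\dist(h,[A,A])=f(h)$ for a functional $f$ of norm at most one vanishing on $[A,A]$. Passing to its hermitian part, we may take $f$ hermitian. The Jordan decomposition $f=f_+-f_-$ is unique, so $f_+$ and $f_-$ are invariant under unitary conjugation, that is, tracial. Hence $f(h)\le\varepsilon(\|f_+\|+\|f_-\|)\le\varepsilon$.

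(ii) The integral $\int_0^1\tau(\tr(\gamma'\gamma^{-1}))\,dt$ is a homotopy invariant of piecewise smooth loops $\gamma$ of invertible matrices over $A$. For $\gamma(t)=e^{tx_1}\cdots e^{tx_m}$ it equals $\tau(x_1+\dots+x_m)$. By Bott periodicity, this loop is stably homotopic to $e^{2\pi itp}e^{-2\pi itq}$ for some projections $p,q\in M_n(A)$. Take $\xi=[p]-[q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). A unital representation $\sigma\colon A\to M_n(\mathbb C)$ would satisfy $\det\sigma(x)\ge0$ for all $x\in\overline{P(A)}=A$, which fails for $x=e^{i\pi/n}1$. So $A$ has no nonzero finite dimensional representations.

Since $P(A)\subseteq\overline{G_0}$, the group $G_0$ is dense in $A$, and $A$ has stable rank one. By the remark after \eqref{gauss}, the identity component of the invertible group of $M_{2^k}(A)$ is dense for every $k$. Being relatively closed, it is the whole group. Hence $K_1(A)=0$.

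Let $h\in A_{sa}$ and $\varepsilon>0$. Approximating $e^{2\pi ih}$ by a product of invertible positive elements, we find $h_1,\dots,h_m\in A_{sa}$ and $y\in A$ with $\|y\|<\varepsilon$ such that
\[
e^{y}e^{2\pi ih}e^{h_1}\cdots e^{h_m}=1.
\]
Apply Lemma \ref{traces}(ii) and take imaginary parts. We obtain $\xi\in K_0(A)$ with $|\tau(h)-\rho_A(\xi)(\tau)|\le\varepsilon/2\pi$ for all $\tau\in T(A)$. The functions $\tau\mapsto\tau(h)$, for $h\in A_{sa}$, are dense in $\Aff(T(A))$ \cite[Corollary I.1.5]{alfsen}. So the range of $\rho_A$ is dense.

(ii)$\Rightarrow$(i). We first show that, for $v\in G$ and $x_1,\dots,x_m\in M_n(A)$,
\begin{equation}\label{det}
\diag(v,1_{n-1})=e^{x_1}\cdots e^{x_m}\quad\Longrightarrow\quad v\equiv e^{\tr(x_1+\dots+x_m)}.
\end{equation}
Put $x=x_1+\dots+x_m$. If $e_{ij}$ are the matrix units and $a\in A$, the commutator of $ae_{i1}$ and $e_{1j}$ is $ae_{ij}-\delta_{ij}ae_{11}$. Hence $x-\diag(\tr x,0_{n-1})$ is a sum of commutators. Lemma \ref{exp}(ii), applied to $M_n(A)$, now gives
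\[
\diag(ve^{-\tr x},1_{n-1})=e^{x_1}\cdots e^{x_m}e^{-\diag(\tr x,\,0_{n-1})}\in\overline{P(M_n(A))},
\]
and \eqref{det} follows from Theorem \ref{descent}.

Consider the closed additive group $K=\{x\in A:e^x\in N\}$ of Lemma \ref{exp}. For a projection $p\in M_n(A)$ we have $1_n=e^{2\pi ip}$, so $2\pi i\tr p\in K$ by \eqref{det}. Given $h\in A_{sa}$ and $\varepsilon>0$, the density of the range of $\rho_A$ provides projections $p,q$ with
\[
|\tau(h-\tr p+\tr q)|\le\varepsilon\quad\text{for all }\tau\in T(A).
\]
Since $[A,A]\subseteq K$, Lemma \ref{traces}(i) gives $\dist(2\pi ih,K)\le2\pi\varepsilon$. Thus $K$ contains $iA_{sa}$ as well as $A_{sa}$, and so $K=A$.

Finally, let $v\in G$. As $K_1(A)=0$, some $\diag(v,1_{n-1})$ is a product of exponentials. By \eqref{det}, $v$ is congruent to an exponential, and this exponential lies in $N$ because $K=A$. Hence $G\subseteq\overline{P(A)}$. Since $G$ is dense in $A$, we conclude that $\overline{P(A)}=A$.
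\end{proof}

The proof of \eqref{det} uses only that $A$ has stable rank one. Since $N\subseteq G_0$, it also reproves Rieffel's theorem \cite[Theorem 2.10]{rieffel2} that $G/G_0\to K_1(A)$ is injective for such algebras. Robert obtained Theorem \ref{main} from a description of $N$ in terms of polar decompositions, valid in every unital C*-algebra \cite[Theorem 2]{robert}. That description is not needed above, and we have not reproved it.

\end{document}
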